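\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cla}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\pv}{p.v.}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\HH{\mathcal{H}^1}
\def\M{\mathcal{M}}
\def\eps{\varepsilon}
\def\kap{\varkappa}

\title[Principal values and rectifiability]{On the planar kernels for which existence in principal value implies rectifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

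\begin{document}

\begin{abstract}
We ask for which odd kernels $\Omega(z/|z|)/|z|$ in the plane the almost everywhere existence of principal values forces a measure of positive and finite upper density to be rectifiable.

We prove that this holds for every trigonometric polynomial $\Omega$ that is not invariant under a reflection, and for all smooth $\Omega$ near such a polynomial. It therefore holds for an open dense set of smooth kernels, even among the real valued ones. For these kernels the flatness condition of Jaye and Merch\'an is necessary and sufficient for an $L^2$ bounded operator to exist in principal value.

The hypothesis on reflections cannot be removed, even for spherical harmonics. For each odd $k\geq3$, the kernel $\re z^k/|z|^{k+1}$ has principal values almost everywhere with respect to a purely unrectifiable measure. There are similar examples in every dimension.
\end{abstract}
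\maketitle

\section{Introduction}

The subject of this paper is the following question. For which one-dimensional Calder\'on--Zygmund kernels in the plane does the existence of the principal value integral force a measure to be rectifiable? We consider homogeneous kernels, which may be real valued.

\begin{definition}
A \emph{symbol} is a smooth odd function $\Omega:S^1\to\R^N$, where $N\geq1$. Its kernel is $K(z)=\Omega(z/|z|)/|z|$. A line through the origin is a \emph{mirror} of $\Omega$ if $\Omega$ is invariant under the reflection in that line.
\end{definition}

For a measure $\mu$ put
$$T_{r,R}\mu(x)=\int_{r\leq|x-y|<R}K(x-y)\,d\mu(y),\qquad
\overline D_\mu(x)=\limsup_{r\to0}\frac{\mu(B(x,r))}{r},$$
and
$$\osc\mu(x)=\lim_{\delta\to0}\ \sup_{0<r<R\leq\delta}|T_{r,R}\mu(x)|.$$
The principal value exists at $x$ exactly when $\osc\mu(x)=0$. We say that $\Omega$ \emph{detects rectifiability} if every finite measure $\mu$ such that
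$$0<\overline D_\mu(x)<\infty\quad\text{and}\quad\osc\mu(x)=0\quad\text{for $\mu$-almost every }x$$
is rectifiable.\\

The Cauchy kernel detects rectifiability. Mattila \cite{M1} proved this for measures of positive lower density and Tolsa \cite{T1} proved it in general; see \cite{MP,T2} for the Riesz kernels. Under the lower density assumption, Huovinen \cite{H1} treated the kernels $z^k/|z|^{k+1}$, $k$ odd, and their linear combinations, and Villa \cite{V} treated perturbations of the Cauchy kernel. Jaye and Merch\'an removed the assumption for each single Huovinen kernel in \cite{JM3}, building on \cite{JM1,JM2}. The real kernels $(\re z)^k/|z|^{k+1}$ detect rectifiability by the curvature estimates of Chousionis, Mateu, Prat and Tolsa \cite{CMPT}. On the other hand, Huovinen \cite{H2} showed that the symbol $\cos\phi\sin^2\phi$ does not. The problem for general kernels is discussed in Mattila's survey \cite{M2}.

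Our main result says that, among trigonometric polynomials, only those with a mirror can fail to detect rectifiability.

\subsection{Kernels without a mirror}

\begin{thm}\label{main}
Let $\Omega_0$ be a symbol that is a trigonometric polynomial and has no mirror. There are a constant $c>0$ and a neighbourhood $\mathcal U$ of $\Omega_0$ in the $C^\infty$ topology with the following property. For every symbol $\Omega\in\mathcal U$ and every finite measure $\mu$, the restriction of $\mu$ to the set
$$\{x:\ \osc\mu(x)<c\,\overline D_\mu(x)<\infty\}$$
is rectifiable. In particular, every symbol in $\mathcal U$ detects rectifiability.
\end{thm}

No ellipticity is assumed: $\Omega_0$ may be real valued and may have zeros of any order. The theorem covers every non-zero finite linear combination of Huovinen kernels, so it contains the main theorem of \cite{JM3}. It also covers, for instance, $\cos3\phi+t\sin\phi$ for every $t\neq0$.

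\begin{cor}\label{generic}
For every $N\geq1$, the symbols that detect rectifiability contain an open dense subset of the space of all symbols with values in $\R^N$.
\end{cor}

Jaye and Merch\'an \cite[Theorem 1.4]{JM2} proved that an $L^2(\mu)$ bounded operator exists in principal value if certain transportation coefficients to flat measures tend to zero. For the kernels above their condition is also necessary.

\begin{cor}\label{bounded}
Let $\Omega\in\mathcal U$ be as in Theorem \ref{main}. Let $\mu$ be a finite measure with $\mu(B(x,r))\leq r$ for all discs, and suppose that the operator with kernel $K$ is bounded in $L^2(\mu)$. The following are equivalent.
\begin{enumerate}
\item The principal value exists $\mu$-almost everywhere.
\item $\mu$ is the sum of a rectifiable measure and a measure of zero density.
\item For $\mu$-almost every $x$, every weak limit of $r^{-1}\mu(x+r\,\cdot)$ as $r\to0$ is a non-negative multiple of length on a line through the origin.
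\end{enumerate}
\end{cor}

Condition (3) is the flatness condition of \cite{JM2}, stated in terms of weak limits.

\subsection{On the real part of the Huovinen kernels}
In Huovinen's example the symbol vanishes on its mirror. One might expect this degeneracy to be the only obstruction. It is not.

\begin{thm}\label{example}
Let $k\geq3$ be odd and $K(z)=\re z^k/|z|^{k+1}$. There is a compactly supported probability measure $\mu$ such that, for $\mu$-almost every $x$,
$$\osc\mu(x)=0,\qquad 0<\overline D_\mu(x)<\infty,\qquad \liminf_{r\to0}\frac{\mu(B(x,r))}{r}=0.$$
In particular $\mu$ is purely unrectifiable.
\end{thm}

Together with \cite{CMPT}, this shows that a real circular harmonic of odd degree $k$ detects rectifiability if and only if $k=1$. Jaye and Nazarov \cite{JN} had found a purely unrectifiable measure on which the Huovinen transform of order three is bounded, but its principal values fail to exist there.

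Mateu and Prat \cite{MaPr} extended the example of \cite{JN} to kernels given by a harmonic polynomial in $\R^d$. In \cite{JM3} the extension of the rectifiability theorem to such kernels is raised as a difficult problem. For a single harmonic polynomial, the extension is false in general.

\begin{cor}\label{higher}
Let $1\leq n<d$ and let $k\geq3$ be odd. There is a purely $n$-unrectifiable finite measure in $\R^d$, with positive and finite upper $n$-density almost everywhere, for which the kernel $\re(x_1+ix_2)^k/|x|^{k+n}$ has principal values almost everywhere.
\end{cor}

Two problems are not settled here. We do not classify the symbols that have a mirror, among which both behaviours occur. Nor do we prove the conjecture, recalled in \cite{JM2}, that an $L^2$ bounded Riesz transform always exists in principal value. For Ahlfors--David regular measures in the intermediate codimensions, see the recent preprint \cite{O}.

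\section{Preliminaries and notation}

\begin{itemize}
\item Measures are non-negative and locally finite unless called signed. A measure is rectifiable if it is absolutely continuous with respect to $\HH$ and is carried by countably many rotated Lipschitz graphs.
\item We write $x=(x',x'')$ for $x\in\R^2\cong\C$, and $\Omega(\phi)$ for $\Omega(e^{i\phi})$. A point $x$ \emph{lies over} a set $I\subset\R$ if $x'\in I$.
\item We set $\nu_{x,r}(E)=r^{-1}\nu(x+rE)$.
\item A \emph{flat measure} is one of the form $\theta\HH|_L$, where $\theta>0$ and $L$ is a line through the origin.
\item We set $d(\nu,\nu')=\sup|\int f\,d(\nu-\nu')|$, the supremum being over $1$-Lipschitz functions that vanish outside $B(0,1)$. This quantity is continuous under weak convergence.
\item $T_{0,R}=\lim_{r\to0}T_{r,R}$ and $T_*\nu=\sup_{r<R}|T_{r,R}\nu|$. The Hilbert transform is denoted by $H$.
\end{itemize}

We shall use the following classical estimates. For (1) see \cite{C}, and for (2) see \cite{CDM} and \cite[Chapter 2]{T3}.

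\begin{thm}\label{classical}
Let $A:\R\to\R$ be $1$-Lipschitz, with graph $\Gamma$.
\begin{enumerate}
\item For $j\geq1$ and $1<p<\infty$, the commutator
$$\mathsf C_jg(u)=\pv\int\Bigl(\frac{A(u)-A(v)}{u-v}\Bigr)^j\frac{g(v)}{u-v}\,dv$$
has norm at most $(C_p\|A'\|_\infty)^j$ in $L^p(\R)$.
\item $T_*$ is bounded in $L^2(\HH|_\Gamma)$, and from the finite signed measures on $\R^2$ to $L^{1,\infty}(\HH|_\Gamma)$. Both norms are at most $C\|\Omega\|_{C^m}$ for an absolute $m$.
\end{enumerate}
\end{thm}

\section{The general theorem}

Until the end of Section \ref{estimates}, $\Omega_0$ is a fixed trigonometric polynomial symbol without a mirror. A line is \emph{null} if $\Omega_0$ vanishes in its direction. There are finitely many null directions. We fix a metric that induces the $C^\infty$ topology on symbols.

\begin{definition}\label{adm}
A finite measure $\mu$ and a compact set $F$ form an \emph{$\eps$-admissible pair} if, for some symbol $\Omega$ within distance $\eps$ of $\Omega_0$,
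\begin{enumerate}
\item[(A1)] $|T_{r,R}\mu(x)|\leq\eps$ for $x\in F$ and $0<r<R\leq1/\eps$,
\item[(A2)] $\mu(B(x,r))\leq r$ for $x\in F$ and $0<r\leq1/\eps$,
\item[(A3)] $\mu(B(0,1/\eps)\setminus F)\leq\eps$, and
\item[(A4)] $\mu(F\cap\Gamma)=0$ for every rotated Lipschitz graph $\Gamma$.
\end{enumerate}
Let $\M$ be the set of weak limits of sequences $\mu_i$, where $(\mu_i,F_i)$ is $\eps_i$-admissible and $\eps_i\to0$.
\end{definition}

\begin{thm}\label{general}
The zero measure is the only element of $\M$.
\end{thm}

\subsection{Scheme of proof}
The elements of $\M$ are symmetric measures in the sense of Mattila \cite{M1}. We do not classify them. In Section \ref{symmetric} we show that they have flat tangents, and that one which is nearly flat at all large scales is carried by a line. The absence of a mirror is essential for both statements.

We then run a stopping time argument of the kind introduced in \cite{DS,L} and applied to principal values in \cite{T2,JM3}. Those two papers show that the direction of the measure cannot turn. For a real kernel no such estimate holds. The linearized equation says only that $\theta\,\Omega_0(\phi)$ is conserved, where $\theta$ is the density and $\phi$ is the direction, so a change of density can compensate for a rotation.

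The new point is that the direction cannot turn to one side only. We start the stopping time at a flat element of $\M$ that maximizes $\theta\,\omega(\phi)e^{\phi}$, where $\omega$ is a component of $\pm\Omega_0$. Maximality forbids turning to the left, and hence forbids turning altogether. This leaves the null directions. There we start from maximal density, as in \cite{T2,JM3}, and count mass.

\section{Main applications}

\subsection{Theorem \ref{main}}
Suppose that the theorem fails. Then for each $i$ there are a symbol within $1/i$ of $\Omega_0$, a finite measure $\mu$, and a set of positive measure on which $\osc\mu<\overline D_\mu/i<\infty$ and which meets every rotated Lipschitz graph in measure zero. This set has a compact subset $F$ of positive measure such that, for some $a,r_0>0$,
$$\overline D_\mu(x)>a,\qquad\mu(B(x,r))\leq3ar,\qquad|T_{r,R}\mu(x)|\leq3a/i$$
whenever $x\in F$ and $r<R\leq r_0$. Take a $\mu$-density point $x$ of $F$ and a sufficiently small $r$ with $\mu(B(x,r))\geq ar$. The pair $\bigl((3a)^{-1}\mu_{x,r},(F-x)/r\bigr)$ is $1/i$-admissible, and the unit disc has mass at least $1/3$. A weak limit of these measures contradicts Theorem \ref{general}.

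\subsection{Corollaries \ref{generic} and \ref{bounded}}
Odd trigonometric polynomials are dense among symbols. After a small perturbation, the first and third harmonics of one component have no common mirror. This gives Corollary \ref{generic}.

In Corollary \ref{bounded}, (1) implies (2) by Theorem \ref{main}, and (2) implies (3) by differentiation of measures. By compactness, (3) says that the transportation coefficients of \cite{JM2} tend to zero almost everywhere. So (3) implies (1) by \cite[Theorem 1.4]{JM2}.

\subsection{Corollary \ref{higher}}
Take the product of the measure $\mu$ of Theorem \ref{example} with Lebesgue measure on $[0,1]^{n-1}$, inside $\R^{n+1}\subset\R^d$. Its upper $n$-density is positive and finite, and its lower $n$-density is zero, almost everywhere. At an interior point of the cube we may replace the cube by $\R^{n-1}$, since the difference is an absolutely convergent integral. For $n\geq2$,
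$$\int_{|z|^2+|w|^2\geq r^2}\frac{\re z^k}{(|z|^2+|w|^2)^{(k+n)/2}}\,dw=\frac{\re z^k}{|z|^{k+1}}\,\Psi(|z|/r),$$
where $\Psi$ increases from $\Psi(0)=0$ and is constant on $[1,\infty)$. The truncated integrals of the product are therefore $\int_0^1T_{tr,\infty}\mu\,d\Psi(t)$, and they converge as $r\to0$.

\section{Symmetric measures}\label{symmetric}

Let $P$ be a homogeneous polynomial map of odd degree $k$ that equals $\Omega_0$ on $S^1$. For a measure $\nu$ of linear growth, let $Z(\nu)$ be the set of points $x$ such that
$$\int P(x-y)g(|x-y|)\,d\nu(y)=0\quad\text{for all }g\in C^1_c(0,\infty).$$

\begin{remark}\label{basic}
The set $\M$ is weakly compact and is invariant under $\nu\mapsto\nu_{x,r}$. Each $\nu\in\M$ satisfies $\nu(B(x,r))\leq2r$. Suppose that $\mu_i\to\nu$ as in Definition \ref{adm}. By (A3), each point of $\supp\nu$ is a limit of points of $F_i$. By (A1) and
$$\int K(x-y)g(|x-y|)\,d\mu(y)=\int g'(r)T_{r,R}\mu(x)\,dr\qquad(\supp g\subset(0,R)),$$
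each limit of points of $F_i$ belongs to $Z(\nu)$. In particular $\supp\nu\subset Z(\nu)$.
\end{remark}

The absence of a mirror means that, in every orthonormal coordinate system and for every $h\neq0$,
\begin{equation}\label{nomirror}
u\mapsto P(u,h)+P(-u,h)\quad\text{is not identically zero.}
\end{equation}
It follows that $Z(\lambda)=\supp\lambda$ for flat $\lambda$, and that the polynomial $W(h)=\int P(u,h)e^{-u^2}du$ is not zero.

As in the work of Kirchheim and Preiss \cite{KP} on uniformly distributed measures, we use Gaussians. The functions
$$\Phi_t(z)=\int P(z-y)e^{-(z-y)\cdot(z-y)/t}\,d\nu(y),\qquad t>0,$$
are entire in $z\in\C^2$. Let $\widehat Z(\nu)$ be their common zero set. Uniqueness for the Laplace transform gives $Z(\nu)=\widehat Z(\nu)\cap\R^2$.

\begin{lemma}\label{flatexists}
If $\M\neq\{0\}$, then $\M$ contains a flat measure.
\end{lemma}

\begin{proof}
Let $0\neq\nu\in\M$, and suppose that every $\Phi_t$ vanishes identically. Fix $\xi\neq0$ and choose coordinates in which $\xi$ is vertical. On the vertical axis, the Fourier transform of $Pe^{-|\cdot|^2}$ is that of $W(h)e^{-h^2}$. By scaling, the Fourier transform of $Pe^{-|\cdot|^2/t}$ is non-zero at $\xi$ for some $t$. Hence $\widehat\nu$ is supported at the origin and $\nu$ has a polynomial density. This contradicts linear growth.

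So $\nu$ is carried by the zero set of a non-zero real analytic function, which is a countable union of smooth arcs and points. Since $\nu$ has linear growth, it is rectifiable. At $\nu$-almost every $x$, the measures $\nu_{x,r}$ converge to a flat measure.
\end{proof}

\begin{prop}[Rigidity]\label{rigid}
Let $\lambda=\theta_0\HH|_\R$. For every sufficiently small $\kap\in(0,\frac1{10})$ there is $\eta_0>0$ with the following property. Suppose that $\nu\in\M$ and $d(\nu_{0,R},\lambda)\leq\eta_0$ for all $R\geq1$. Then
\begin{enumerate}
\item $Z(\nu)\subset\{x:\ |x''|\leq\kap\max(1,|x'|)\}$;
\item $\nu\neq0$, and $\nu$ is carried by one line, whose slope is at most $\kap$ in modulus;
\item the density of $\nu$ on this line is constant, unless the line is null.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\kap$ so small that $W$ has no zero on the complex circle $|h|=\kap$, and that no line with $0<|\text{slope}|\leq\kap$ is null. Clearly $\nu\neq0$ if $\eta_0$ is small.

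\emph{Step 1. The support is algebraic.}
As $\eta_0\to0$, the measures $\nu_{0,R}$, $R\geq1$, converge weakly to $\lambda$, uniformly in $\nu$ and $R$. By linear growth, their functions $\Phi_1$ converge locally uniformly to $\theta_0W(z_2)e^{-z_2^2}$. So, for small $\eta_0$, these functions have no zero with $|z_1|\leq1$ and $|z_2|=\kap$. Since $\widehat Z(\nu_{0,R})=\widehat Z(\nu)/R$, we obtain
\begin{equation}\label{cone}
\widehat Z(\nu)\subset\{z\in\C^2:\ |z_2|\leq\kap\max(1,|z_1|)\}.
\end{equation}
This proves (1).

The one-dimensional part of $\widehat Z(\nu)$ is a finite branched cover of the $z_1$-axis. The elementary symmetric functions of $z_2$ on its fibres are entire, and by (\ref{cone}) they are polynomials. So this part is an algebraic curve. It carries $\nu$, and each of its branches at infinity has an asymptotic slope of modulus at most $\kap$.

\emph{Step 2. Curved components carry no mass.}
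Suppose that $\nu$ charges an irreducible component $\mathcal C$ that is not a line. Fix a component $p\not\equiv0$ of the map $m\mapsto P(1,m)$. Off a finite set, $\mathcal C$ is locally a graph $z_2=A(z_1)$, disjoint from the rest of $\widehat Z(\nu)$, with $p(A')\neq0$ and $1+A'^2\neq0$. Choose a point of $\supp\nu$ on $\mathcal C$ outside this finite set. Near it, $\nu$ is a measure $\rho(v)\,dv$ on the graph, with $\rho$ bounded. Put
$$m=\frac{A(v)-A(u)}{v-u},\qquad s=(v-u)\sqrt{1+m^2},$$
$$\Theta(u,v)=\frac{p(m)(1+m^2)^{(1-k)/2}\rho(v)}{1+mA'(v)}.$$
Here $s$ is the signed distance between the two points of the graph, and $\partial_vs=(1+mA'(v))/\sqrt{1+m^2}$. Taking $s$ as the variable of integration, the condition $(u,A(u))\in Z(\nu)$ becomes
\begin{equation}\label{local}
\Theta(u,v_-)=\Theta(u,v_+)\quad\text{when}\quad s(u,v_-)=-s(u,v_+)\text{ is small}.
\end{equation}
At first this holds almost everywhere. It says that $\rho(v_+)$ equals $\rho(v_-)$ times a positive analytic function of $(v_-,v_+)$. So $\rho$ is positive and analytic. Now (\ref{local}) gives $\partial_v\Theta=0$ on the diagonal. Since $\partial_vm=A''/2$ there, this equation integrates to
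\begin{equation}\label{rho}
\rho^2=C_0\,\frac{(1+A'^2)^{(k+2)/2}}{p(A')},\qquad C_0\neq0.
\end{equation}
Thus $\rho$ is algebraic, and the identity (\ref{local}) between germs continues analytically along $\mathcal C$.

Consider a branch of $\mathcal C$ at infinity. On a half-plane $\re v>v_0$ it is given by a Puiseux series
$$A(v)=av+b+B(v),\qquad B(v)\sim b_0v^{\alpha},$$
where $|a|\leq\kap$, $b_0\neq0$, $\alpha<1$ and $\alpha\neq0$. If $v_0$ is large, then $\Theta$ is holomorphic for $u,v$ in this half-plane, and $\partial_vs$ is uniformly close to the constant $\sqrt{1+a^2}$. So for real $v_0<v\leq u$, the equation $s(u,v_+)=-s(u,v)$ has a solution $v_+$ close to $2u-v$, relative to $u-v$, which depends analytically on $v$. Hence $\Theta(u,v)=\Theta(u,v_+)$ in this whole range.

Fix $v$ and let $u\to\infty$. Then $v_+/u\to2$. Let $n\geq0$ be the order of vanishing of $p$ at $a$. Using (\ref{rho}) for $\rho(v_+)$, we find
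$$\Theta(u,v_+)\sim C_1u^{n(\alpha-1)/2},\qquad
\Theta(u,v)\sim C_2\Bigl(\frac{B(u)-B(v)}{u}\Bigr)^n\frac{\rho(v)}{1+aA'(v)},$$
with non-zero constants that do not depend on $v$. If $n\geq1$ and $\alpha>0$, the second expression has order $u^{n(\alpha-1)}$, which is a contradiction. In the other cases $B^n\rho/(1+aA')$ is a non-zero constant, and so
$$B^{4n}(1+A'^2)^{k+2}=C_3\,p(A')^2(1+aA')^4\quad\text{on }\mathcal C,\qquad C_3\neq0.$$
If $n=0$, this is a polynomial identity in the non-constant function $A'$. It is impossible, because $k+2$ is odd. If $n\geq1$, note that $B=z_2-az_1-b$ is a non-constant polynomial on $\mathcal C$. It tends to infinity along some branch at infinity, while $A'$ tends there to a limit of modulus at most $\kap$. This is again impossible.

\emph{Step 3. Only one line carries mass.}
Now $\nu=\sum_{L\in\mathcal L}\rho_L\HH|_L$, where $\mathcal L$ is a finite family of lines of positive mass, contained in $Z(\nu)$, with slopes at most $\kap$ in modulus. If $L$ is not null, then (\ref{local}) with $A$ affine shows that $\rho_L$ is locally constant off a finite set.

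Let $L_0$ be the highest of the lines in $\mathcal L$ with the largest slope. Reflection in $L_0$ sends every other line of $\mathcal L$ to a line outside $\mathcal L$. For $x\in L_0$ and almost every $r>0$,
\begin{equation}\label{web}
\sum_{L\in\mathcal L}\ \sum_{y\in L,\ |y-x|=r}\frac{P(x-y)\rho_L(y)}{\sqrt{r^2-h_L(x)^2}}=0,
\end{equation}
where $h_L(x)$ is the distance from $x$ to $L$. Fix $L\neq L_0$ in $\mathcal L$.

We first show that $\rho_L$ is analytic off a finite set. The argument is the cancellation of singularities at mirror points, familiar from \cite{AQ}. Let $y\in L$ be such that no other line of $\mathcal L$ contains $y$, and no line of $\mathcal L$ contains its reflection in $L_0$. This excludes finitely many points. For all but finitely many $x_0\in L_0$, we have $P(x_0-y)\neq0$, and the circle about $x_0$ through $y$ is tangent to no line of $\mathcal L$.

Near $(x_0,|x_0-y|)$, each term of (\ref{web}) is an analytic function of $(x,r)$ times a bounded function of an analytic submersion. The level curves of the submersion are $r=|x-\tilde y|$, where $\tilde y$ is the corresponding point of intersection. Two such curves are tangent only if the points $\tilde y$ coincide or are reflections of each other in $L_0$. So the analytic wave front set \cite[\S8.4--8.5]{Ho} of the term belonging to $y$ is disjoint from those of the other terms. It is therefore empty, and $\rho_L$ is analytic near $y$.

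Next take a short interval of $L$ on which $\rho_L$ is positive and analytic. For $y$ in this interval, let $x\in L_0$ be the point whose orthogonal projection on $L$ is $y$. With finitely many exceptions, the circle about $x$ of radius $h_L(x)>0$ is tangent to no other line of $\mathcal L$ and avoids the finitely many exceptional points found above. Then the terms of (\ref{web}) from the other lines are analytic in $r$ near $h_L(x)$. Their sum vanishes for $r<h_L(x)$, and hence also for slightly larger $r$. In coordinates in which $L$ is the horizontal axis and $x=(y,h)$, we conclude that
\begin{equation}\label{tangent}
P(-u,h)\rho_L(y+u)+P(u,h)\rho_L(y-u)=0\quad\text{for small }u.
\end{equation}
By (\ref{nomirror}), $\rho_L$ is not constant on the interval. So $L$ is null. Suppose that $L$ were parallel to $L_0$. Then $h$ would not depend on $y$, and by (\ref{tangent}) the quotient $\rho_L(y+u)/\rho_L(y-u)$ would be a rational function of $u$ alone. This forces $\rho_L'/\rho_L$ to be a constant $c$ with $e^{2cu}$ rational, so $\rho_L$ would be constant.

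Thus every line of $\mathcal L$ other than $L_0$ is null and not parallel to $L_0$. The same is true for the lowest line $L_0'$ of smallest slope. If $\mathcal L$ had more than one element, $L_0$ and $L_0'$ would be null lines that are not parallel. This contradicts the choice of $\kap$, and proves (2).

Finally, if the single line is not null, then its density is even about each of its points, and so is constant.
\end{proof}

\section{The stopping time construction}\label{stop}

Let $\lambda\in\M$ be flat. After a rotation, $\lambda=\theta_0\HH|_\R$. Fix $\kap$ and $\eta_0$ as in Proposition \ref{rigid}, and let $0<\eta\leq\eta_0$ be small. Call $\nu$ a \emph{model} if
$$\nu\in\M,\qquad0\in Z(\nu),\qquad d(\nu_{0,R},\lambda)\leq\eta\ \text{ for all }R\geq1.$$
The models form a compact set, and Proposition \ref{rigid} applies to each of them.

Take $\eps_i$-admissible pairs $(\mu_i,F_i)$ with $\eps_i\to0$ and $\mu_i\to\lambda$. We drop the index $i$. The notation $o(1)$ refers to $i\to\infty$ with $\eta$ fixed, and is uniform in the points, radii and intervals involved. The constants $c$ and $C$ depend on neither $i$ nor $\eta$.

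Let $G$ be the set of $x\in F\cap B(0,1)$ such that
$$\mu(B(x,r)\setminus F)\leq\sqrt\eps\,r\quad\text{for all }r\leq\eps^{-1/2}.$$
For $x\in G$ put
$$h(x)=\sup\{r\in(0,1]:\ d(\mu_{x,r},\lambda)\geq\eta\},\qquad I_x=(x'-h(x),\,x'+h(x)),$$
with $\sup\varnothing=0$.

\begin{lemma}\label{models}
We have $\mu(G)=2\theta_0-o(1)$ and $\sup_Gh=o(1)$. Moreover:
\begin{enumerate}
\item Let $x_i\in G_i$, $0<r_i\leq100$ and $r_i\geq h(x_i)$. Every weak limit $\nu$ of $(\mu_i)_{x_i,r_i}$ is a model, and Remark \ref{basic} applies to the sets $(F_i-x_i)/r_i$. If $r_i=h(x_i)$, then $d(\nu,\lambda)=\eta$.
\item For large $i$, every $x\in G$ and $y\in F\cap B(0,10)$ satisfy
\begin{equation}\label{goodcone}
|y''-x''|\leq\tfrac12\max(h(x),|y'-x'|).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The $5r$-covering lemma, (A2) and (A3) give $\mu(B(0,1)\setminus G)\leq C\sqrt\eps$. Since $Z(\lambda)=\R$, the points of $G$ approach $\R$. So $\mu_{x,r}\to\lambda$ uniformly for $x\in G$ and $r$ in compact subsets of $(0,\infty)$. This gives $\sup h=o(1)$.

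For $x\in G$ and $r\leq100$, the pair $(\mu_{x,r},(F-x)/r)$ is $\eps^{1/4}$-admissible once $\eps$ is small. Together with the definition of $h$, this proves (1). For (2), apply (1) with $r=\max(h(x),|y-x|)$ and use part (1) of Proposition \ref{rigid}.
\end{proof}

Define the $1$-Lipschitz function
$$\ell(u)=\inf_{x\in G}\bigl(|u-x'|+h(x)\bigr),\qquad u\in\R.$$

\begin{lemma}\label{allstop}
Let $i$ be large. The set $Y=\{\ell=0\}$ has length zero, and the part of $F\cap B(0,10)$ over $Y$ has $\mu$-measure zero. There are points $x_j\in G$ such that the intervals $I_{x_j}$ are disjoint and $\sum_j|I_{x_j}|\geq c$.
\end{lemma}

\begin{proof}
Let $u\in Y$. There are points $x\in G$ with $x'\to u$ and $h(x)\to0$. By (\ref{goodcone}), they converge to a point $x(u)\in F$, this is the only point of $F\cap B(0,10)$ over $u$, and the points $x(u)$ lie on a Lipschitz graph. By (A4) they form a set of $\mu$-measure zero. Also $d(\mu_{x(u),r},\lambda)\leq\eta$ for all $r\leq1$, so $\mu(B(x(u),r))\geq cr$. Hence the points $x(u)$ form a set of length zero.

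In particular $h>0$ at $\mu$-almost every point of $G$. Choose disjoint intervals $I_{x_j}$ such that the intervals $5I_{x_j}$ cover all the $I_x$. By (\ref{goodcone}) and (A2), the part of $G$ over $5I_{x_j}$ has measure at most $C|I_{x_j}|$. Summing over $j$ gives the last assertion.
\end{proof}

Fix $\gamma\in(0,\frac1{100}]$. The \emph{Whitney intervals} are the maximal dyadic intervals $Q$ with $|Q|\leq\gamma\inf_Q\ell$. They partition $\R\setminus Y$, and on $3Q$ we have $|Q|/(2\gamma)\leq\ell\leq3|Q|/\gamma$. Put $r_Q=5|Q|/\gamma$. For each $Q$ that meets $[-6,6]$, choose $x_Q\in G$ such that
$$|u-x_Q'|+h(x_Q)\leq r_Q\quad\text{for all }u\in3Q.$$
By Lemma \ref{models}, $\mu_{x_Q,r_Q}$ is within $o(1)$ of a model in the weak topology. By (\ref{goodcone}), the part of $F\cap B(0,10)$ over $3Q$ lies in $B(x_Q,2r_Q)$.

\section{The two main estimates and the proof of Theorem \ref{general}}\label{estimates}

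\subsection{Lines that are not null}

\begin{prop}\label{notnull}
Every flat measure in $\M$ is carried by a null line.
\end{prop}

\begin{proof}
Suppose not. Then some component $\omega$ of $\pm\Omega_0$ is positive in the direction of a flat element of $\M$. Let $J$ be the maximal interval of angles around this direction on which $\omega>0$. It is bounded, since $\omega$ is odd. Among the measures $\theta\HH|_{e^{i\phi}\R}$ in $\M$ with $\phi\in J$, choose one, $\lambda$, that maximizes
\begin{equation}\label{functional}
\theta\,\omega(\phi)\,e^{\phi}.
\end{equation}
The maximum is attained because $\M$ is compact, $\theta\leq1$, and $\omega$ vanishes at the ends of $J$. Rotate so that $\lambda=\theta_0\HH|_\R$, and apply Section \ref{stop} with $\gamma=\frac1{100}$. From now on in this proof, we keep only the component of each kernel that corresponds to $\omega$.

By Proposition \ref{rigid}, every model is flat, and its slope and density differ from those of $\lambda$ by at most $C\eta$. If a Whitney interval $Q$ meets $[-2,2]$, take a model within $o(1)$ of $\mu_{x_Q,r_Q}$. Let $A_Q$ be the affine function whose graph is the line of this model translated to $x_Q$, and let $\rho_Q$ be the density of the model with respect to $du$. For the other intervals put $A_Q=0$ and $\rho_Q=\theta_0$.

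Let $\psi_Q$ be a smooth partition of unity on $\R\setminus Y$, with $\supp\psi_Q\subset2Q$, $\int\psi_Q\geq c|Q|$ and $|\psi_Q^{(j)}|\leq C|Q|^{-j}$ for $j\leq2$. Set
$$A=\sum_Q\psi_QA_Q,\qquad\rho=\sum_Q\psi_Q\rho_Q=\theta_0(1+f).$$
The functions $A$ and $f$ are supported in $[-3,3]$. The models chosen for neighbouring intervals approximate the same measure at comparable scales. So on $2Q$,
\begin{equation}\label{smooth}
\frac{|A-A_Q|}{|Q|}+|A'-A_Q'|+|\rho-\rho_Q|+|Q|\bigl(|A''|+|\rho'|\bigr)=o(1).
\end{equation}
By (\ref{goodcone}), $A$ extends to a Lipschitz function on $\R$. Since $Y$ has length zero,
$$\|A'\|_\infty+\|f\|_\infty\leq C\eta.$$
Let $\sigma$ be the image of $\rho(u)\,du$ under $u\mapsto(u,A(u))$.

For the intervals with $2Q\cap[-5,5]\neq\varnothing$, put
$$\mu_Q=\psi_Q(y')\,\mu|_{F\cap B(0,10)},\qquad\sigma_Q=\psi_Q(y')\,\sigma.$$
Recall that $Z(\nu)=\supp\nu$ for flat $\nu$. So Lemma \ref{models} and Remark \ref{basic} show that, over $2Q$, every point of $F\cap B(0,10)$ is within $o(|Q|)$ of the graph of $A$, and every point of the graph is within $o(|Q|)$ of $F$. Thus $\mu_Q$ and $\sigma_Q$ are carried by a rectangle $R_Q$ over $2Q$ of diameter at most $C|Q|$. Weak convergence to the model gives
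\begin{equation}\label{compare}
\Bigl|\int g\,d(\mu_Q-\sigma_Q)\Bigr|\leq o(|Q|)\Bigl(\sup_{R_Q}|g|+|Q|\Lip(g|_{R_Q})\Bigr).
\end{equation}
Summing over $Q$ shows that $\sigma\to\lambda$ weakly. Also $A\to0$ uniformly.

\begin{cla}\label{lower}
For large $i$, $\|A'\|_2^2+\|f\|_2^2\geq c\eta^2$.
\end{cla}

Let $x\in G$ and $r=h(x)>0$. Then $\mu_{x,r}$ is within $o(1)$ of a model $\nu$ with $d(\nu,\lambda)=\eta$. The slope $a$ of $\nu$ and its density $\rho_*$ with respect to $du$ satisfy $|a|+|\rho_*-\theta_0|\geq c\eta$.

On $I_x$ we have $\ell\leq2r$. So the graph of $A$ over $I_x$ is within $o(r)$ of $F$, and hence within $o(r)$ of $x+\supp\nu$. Therefore the mean of $A'$ over $I_x$ is $a+o(1)$. Apply (\ref{compare}) to Lipschitz approximations of the indicator function of $I_x$, and sum over $Q$. This shows that the mean of $\rho$ over $I_x$ is $\rho_*+o(1)$. Hence
$$\int_{I_x}(A'^2+f^2)\geq c\eta^2|I_x|,$$
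and the claim follows from Lemma \ref{allstop}.

\medskip
Let $T\sigma(u)$ be the principal value integral of $\sigma$ at $(u,A(u))$ for the symbol $\omega$, taken symmetrically at infinity.

\begin{cla}\label{small}
$T\sigma\to0$ in measure on $[-4,4]$, and in $L^2(\R\setminus[-4,4])$.
\end{cla}

For $|u|>4$ we have $T\sigma(u)=T(\sigma-\lambda)(u)=o(1)/|u|$. Let $|u|\leq4$ with $u\notin Y$, and put $z=(u,A(u))$ and $r=\gamma\ell(u)$. Fix a smooth non-increasing function $\chi$ that equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. The part of $T\sigma(u)$ with the cut-off $\chi(|z-y|/r)$ is $o(1)$, by (\ref{smooth}). The part with the cut-off $1-\chi(|z-y|)$ is $o(1)$, because $\sigma\to\lambda$ and the two measures agree outside a fixed disc.

It remains to consider
$$S\sigma(z)=\int K(z-y)\bigl[\chi(|z-y|)-\chi(|z-y|/r)\bigr]\,d\sigma(y).$$
By Theorem \ref{classical}(2), we may take $K$ here to be the kernel in (A1). This makes an error that is $o(1)$ in $L^2([-4,4])$. By (\ref{compare}), $c_Q=\|\sigma_Q\|/\|\mu_Q\|=1+o(1)$. Hence the signed measure
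$$\tau=\mu|_{B(0,10)\setminus F}+\sum_Q(1-c_Q)\mu_Q$$
has total variation $o(1)$. By Lemma \ref{allstop},
$$S\sigma(z)=S\mu(z)-S\tau(z)+\sum_QS(\sigma_Q-c_Q\mu_Q)(z).$$

There is $x\in F$ with $|x-z|=o(r)$. With the same cut-off radius $r$, (A1) gives $|S\mu(x)|\leq2\eps$, and (A2) gives $|S\mu(x)-S\mu(z)|\leq C|x-z|/r$. So the first term is $o(1)$. The second term tends to zero in measure, by the weak type estimate in Theorem \ref{classical}(2).

For the last term, let $u_Q$ be the centre of $Q$. Since $\ell$ is Lipschitz, the kernel of $S$ has gradient at most $C(|Q|+|u-u_Q|)^{-2}$ on $R_Q$. The measure $\sigma_Q-c_Q\mu_Q$ has total mass zero, so (\ref{compare}) bounds the sum by
$$o(1)\sum_Q\frac{|Q|^2}{(|Q|+|u-u_Q|)^2}.$$
The integral of this expression is $o(1)\sum_Q|Q|=o(1)$. The claim is proved.

\medskip
We now linearize. On the graph, the kernel is $E(m)/(u-v)$, where $m$ is the slope of the chord and
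$$E(m)=\frac{\omega(\arctan m)}{\sqrt{1+m^2}}=\sum_{j\geq0}E_jm^j,\qquad E_0=\omega(0),\quad E_1=\omega'(0).$$
The series converges for $|m|<1$. Thus $T\sigma=\theta_0\sum_jE_j\mathsf C_j(1+f)$. We have $\mathsf C_0(1+f)=\pi Hf$, and integration by parts gives $\mathsf C_11=\pi HA'$. For $p=2,4$ and $j\geq1$, Theorem \ref{classical}(1) gives
$$\|\mathsf C_jf\|_p\leq(C\eta)^{j+1},\qquad\|\mathsf C_j1\|_p\leq(C\eta)^j.$$
For the second bound, note that the integral over $|v|>4$ vanishes unless $|u|\leq3$, and is then at most $(C\eta)^j$. With $\beta=\omega'(0)/\omega(0)$, we obtain
$$\|T\sigma-\pi\theta_0\,\omega(0)H(f+\beta A')\|_p\leq C\eta^2,\qquad p=2,4.$$
In particular $T\sigma$ is bounded in $L^4$, so Claim \ref{small} gives $T\sigma\to0$ in $L^2$. Therefore
\begin{equation}\label{conserved}
\|f+\beta A'\|_2\leq C\eta^2+o(1).
\end{equation}

Finally we use the choice of $\lambda$. The model chosen for $Q$ belongs to $\M$. Its angle is $\phi_Q=\arctan A_Q'$ and its density is $\rho_Q\cos\phi_Q$. By the maximality of (\ref{functional}),
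$$\rho_Q\cos\phi_Q\ \omega(\phi_Q)\,e^{\phi_Q}\leq\theta_0\,\omega(0).$$
Expanding, and using (\ref{smooth}), we find that almost everywhere
$$f+\beta A'+A'\leq C\eta^2+o(1).$$
Together with (\ref{conserved}), this gives $\int\max(A',0)\leq C\eta^2+o(1)$. But $\int A'=0$, so $\|A'\|_1\leq C\eta^2+o(1)$. Since $\|A'\|_\infty\leq C\eta$, another use of (\ref{conserved}) yields
$$\|A'\|_2^2+\|f\|_2^2\leq C\eta^3+o(1).$$
For small $\eta$ this contradicts Claim \ref{lower}.
\end{proof}

\subsection{Null lines}

\begin{prop}\label{null}
$\M$ contains no flat measure.
\end{prop}

\begin{proof}
Otherwise let $\lambda=\theta_0\HH|_\R$ be a flat element of $\M$ of maximal density, and apply Section \ref{stop}. By Proposition \ref{notnull}, $\R$ is null. Each model has the form $\nu=\rho\,\HH|_L$. Its flat tangent measures belong to $\M$. So $L$ is null, and hence horizontal, and $\rho\leq\theta_0$ almost everywhere.

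Suppose that $\rho=\theta_0$ almost everywhere over $[-1,1]$. Since $0\in Z(\nu)$ and $L$ has height at most $\kap$, (\ref{nomirror}) forces $L=\R$. Then $d(\nu,\lambda)=0$. By compactness there is therefore $c_1>0$, depending on $\eta$, such that
\begin{equation}\label{deficit}
\frac12\int_{-1}^1\rho\leq\theta_0-c_1\quad\text{for every model with }d(\nu,\lambda)=\eta.
\end{equation}
Choose the Whitney parameter $\gamma$ so that $4\gamma\theta_0\leq c_1/2$. Let
$$g=\sum_Q\frac{\mu(\{x\in G:\ x'\in Q\})}{|Q|}\,\mathbf 1_Q.$$
Comparison with the model for $Q$ gives $g\leq\theta_0+o(1)$. By Lemmas \ref{models} and \ref{allstop}, $\int g=2\theta_0-o(1)$. The support of $g$ and all the intervals $I_x$ lie in an interval of length $2+o(1)$. Consequently
$$\sum_j\int_{I_{x_j}}(\theta_0-g)\leq o(1).$$

On the other hand, the Whitney intervals that meet $I_x$ have length at most $2\gamma h(x)$, and so lie in $(1+2\gamma)I_x$. By (\ref{goodcone}), Lemma \ref{models} and (\ref{deficit}),
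$$\int_{I_x}g\leq\bigl(\theta_0-c_1/2+o(1)\bigr)|I_x|.$$
Since $\sum_j|I_{x_j}|\geq c$, the two estimates are incompatible for large $i$.
\end{proof}

Theorem \ref{general} follows from Lemma \ref{flatexists} and Proposition \ref{null}.

\section{Three periodic patterns}

In the rest of the paper $K(z)=\re z^k/|z|^{k+1}$, where $k\geq3$ is odd, and constants depend only on $k$. The mirrors are the lines at the angles $\pi l/k$, $l\in\Z$. A line or segment is of \emph{type M} if it is parallel to a mirror, and of \emph{type N} if it is perpendicular to one. Rotation by $\pi/k$ changes the sign of $K$, so all lines of the same type are equivalent for our purposes.

The kernel is odd under reflection in a line of type N through the origin. This has two consequences.
\begin{itemize}
\item If $\nu$ is invariant under reflection in a line of type N, then $T_{r,R}\nu=0$ on that line.
\item If $L$ is of type M, then $T_{r,R}(\HH|_L)=0$ in the whole plane.
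\end{itemize}
The invisibility of lines of type M also underlies Huovinen's example \cite{H2}. In that example the density can be increased freely along such a line, because the kernel vanishes there. That is impossible here. Instead we raise the density in small steps, each of which succeeds only with a fixed probability.

\begin{definition}
A \emph{pattern} for $\theta\HH|_L$ is a measure $\nu$ with the following properties. It is periodic along $L$ and has mass $\theta$ per unit length of $L$. One period consists of finitely many segments of type M or N, with continuous densities. Finally,
$$\lim_{r\to0,\,R\to\infty}T_{r,R}\nu(x)=0\quad\text{for $\nu$-almost every }x.$$
The \emph{amplitude} of the pattern is $\|T_*\nu\|_{L^\infty(\nu)}$.
\end{definition}

The rescalings $\nu_{0,r}$ of a pattern are patterns with the same densities and amplitude.

\begin{lemma}\label{patterns}
For $\theta,\delta>0$ there are the following patterns for $\theta\HH|_L$.
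\begin{enumerate}
\item \emph{(Comb; $L$ of type M.)} All segments are of type N and have density $\delta$. The amplitude is zero.
\item \emph{(Column; $L$ of type N.)} All segments are of type M. The densities and the amplitude are at most $C\theta$. A segment on which the density is at least $c\theta$ carries a fraction at least $c$ of the mass of a period.
\item \emph{(Lift; $L$ of type M and $\delta\leq c\theta$.)} The pattern consists of segments of type N with density $\delta$, and a density at most $\theta+C\delta$ on $L$. The amplitude is at most $C\delta$. A segment of $L$ on which the density is at least $\theta+c\delta$ carries a fraction at least $c$ of the mass of a period.
\end{enumerate}
In each case $\nu(B(x,r))\leq C(\theta+\delta)r$ for all discs, even after the density on each segment is replaced by its maximum.
\end{lemma}

\begin{proof}
The growth bounds will be clear from the constructions. We use the formula
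\begin{equation}\label{lineint}
\int_\R\im\frac{(t+ih)^k}{|t+ih|^{k+1}}\,dt=\int_0^\pi\frac{\sin k\phi}{\sin\phi}\,d\phi=\pi,\qquad h>0.
\end{equation}

\emph{The comb.} Take $L=\R$ and put the density $\delta$ on $\Z\times[0,\theta/\delta]$. This measure is invariant under reflection in each of its vertical lines.

\emph{The column.} We may take $\theta=1$ and $L=e\R$, where $e=e^{3\pi i/(2k)}$. This line is of type N. For real $x\neq0$ put
$$\kappa(x)=\sum_{n\in\Z}K(x-ne).$$
The series converges absolutely because $K(e)=0$. We have $\kappa(x)=1/x+\beta(x)$, where $\beta$ is odd and real analytic on $\R$. Since $e^k=-i$, comparison with the integral (\ref{lineint}) shows that $\kappa(x)\to-\pi$ as $x\to+\infty$. Thus $\kappa$ is repulsive at short range and attractive at long range.

Let $V(x)=-\log|x|-\int_0^x\beta$. This function is even and lower semicontinuous, and $V(x)\geq c|x|-C$. Minimize $\iint V(x-y)\,d\sigma(x)\,d\sigma(y)$ over probability measures on $\R$. A minimizing sequence translated to have median zero is tight, so a minimizer $\sigma$ exists. Varying its density shows that $V*\sigma$ is constant $\sigma$-almost everywhere. Hence $\sigma$ has compact support. Varying positions gives
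$$\iint\kappa(x-y)(\psi(x)-\psi(y))\,d\sigma(x)\,d\sigma(y)=0$$
for all smooth $\psi$.

We now use a standard argument for equilibrium measures; compare \cite{DKM}. Take $\psi(x)=1/(z-x)$ with $z\notin\R$, and write $U(z)=\int(z-x)^{-1}d\sigma(x)$ and $b=\beta*\sigma$. Near the real axis the identity becomes
$$(U+b)^2=q,\qquad q(z)=b(z)^2+2\int\frac{b(z)-b(x)}{z-x}\,d\sigma(x).$$
The function $q$ is holomorphic near $\R$ and real on $\R$. Taking boundary values, we find that $\sigma$ has the density $\pi^{-1}\sqrt{\max(-q,0)}$, and that $\pv\,\kappa*\sigma=0$ where $q<0$. The density is H\"older continuous and is supported on finitely many intervals, so its truncated Hilbert transforms are uniformly bounded. The measure $\sum_n\sigma(\cdot-ne)$ is the required pattern.

\emph{The lift.} Take $L=\R$ and write $k=2j+1$. For $h>0$ the function
$$g_h(z)=\frac{(z-ih)^j}{(z+ih)^{j+1}}$$
is holomorphic in the closed upper half-plane. For real $x$,
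$$\re g_h(x)=K(x-ih),\qquad\im g_h(x)=-\frac{\sin(k\arg(x+ih))}{|x+ih|}.$$
The imaginary part is even and is $O(x^{-2})$, and by (\ref{lineint}) its integral is $-\pi$. Since $k\geq3$, it is positive somewhere. Put
$$\mathcal G(z)=\lim_{M\to\infty}\sum_{|n|\leq M}\int_1^{1+s}g_h(z-n\Lambda)\,dh,\qquad w=\frac1\pi\im\mathcal G|_\R.$$
Fix $s$ small and then $\Lambda$ large, so that $w$ is positive somewhere. The function $w$ is smooth, even and $\Lambda$-periodic, with integral $-s$ over a period. The function $\mathcal G$ is periodic, bounded and holomorphic in the upper half-plane, and $\re\mathcal G$ is odd on $\R$. Hence $\pi Hw=-\re\mathcal G$ on $\R$.

Consider the signed measure
$$\tau=w\,\HH|_\R+\HH|_{\Lambda\Z\times[1,1+s]}.$$
It has mass zero in each period. On $\R$, the integrals $T_{r,R}\tau$ are uniformly bounded and converge to $\pi Hw+\re\mathcal G=0$. On the vertical segments they vanish by reflection symmetry. Since $T_{r,R}(\HH|_\R)=0$ everywhere, $\theta\HH|_\R+\delta\tau$ is the required pattern.
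\end{proof}

\section{Gluing the patterns: the proof of Theorem \ref{example}}

We construct probability measures $\mu_n$ and random points $X_n$ with law $\mu_n$. Each $\mu_n$ is a finite sum of constant densities on segments of type M or N, any two of which have at most one point in common. Let $\theta_n$ be the density of the segment that contains $X_n$. At step $n$, each segment is either left unchanged or replaced by one of the three patterns.

\subsection{The order of the patterns}
A \emph{round} with a small parameter $\delta$ starts when all segments are of type N and have density $\delta$. Let $c$ be the constant of Lemma \ref{patterns}. The round consists of these steps.
\begin{enumerate}
\item Apply the column to every segment.
\item In each of the next $m=\lceil1/(c^3\delta)\rceil$ steps, apply the lift, with parameter $c^2\delta$, to the segments of type M with density in $[c\delta,1)$.
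\item Apply the column to the segments of type N.
\item Apply the comb to every segment, with the parameter of the next round.
\end{enumerate}
All densities remain below $2$, and all amplitudes are at most $C\delta$. In the construction below, the density $\theta_n$ reaches $1$ during a round with probability at least $c^{m+1}$, whatever happened before the round.

For each large integer $l$ in turn, we perform enough rounds with $\delta=2^{-l}$ that the probability of never reaching density $1$ in them is at most $2^{-l}$. Then almost surely
\begin{equation}\label{states}
\limsup_{n\to\infty}\theta_n\geq1,\qquad\liminf_{n\to\infty}\theta_n=0.
\end{equation}
Let $\delta_n$ be the parameter in use at step $n$, so that $\delta_n\to0$. We begin with a single segment of type N.

\subsection{One step}
Suppose that $\mu_n$ has been constructed. Choose $r_n\leq2^{-n}$, smaller than $r_{n-1}$, so that the following event $\mathcal E_n$ has probability at least $1-2^{-n}$: the disc $B(X_n,4r_n)$ meets only one segment and contains neither of its endpoints. On this event $T_{0,r_n}\mu_n(X_n)=0$.

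The $\mu_n$-measure of a thin annulus of radius at most $1$ tends to zero uniformly with its width. So we can choose $d_n\leq\min(r_n/10,d_{n-1}/2)$ such that
\begin{equation}\label{stable}
|T_{r,R}\mu'(x)-T_{r,R}\mu_n(y)|\leq2^{-n}\qquad(r_n\leq r<R\leq1)
\end{equation}
whenever $|x-y|\leq2d_n$ and $\mu'$ is obtained by transporting $\mu_n$ by distances at most $2d_n$.

Divide each segment that is to be changed into a large number of equal cells. Replace each cell by one period of the rescaled pattern, which has the same mass. Translate each pattern generically along its line, so that no two of the new segments overlap. Call the result $\widetilde\mu$.

If the cells are small enough, mass moves by less than $d_n$. Moreover, outside a set of $\widetilde\mu$-measure $2^{-n}$, the measure $\widetilde\mu$ coincides in $B(x,2r_n)$ with a single rescaled pattern or with an unchanged line. The ratio of $r_n$ to the periods is as large as we wish. So, by the definition of a pattern, we can arrange that outside a set of $\widetilde\mu$-measure $2\cdot2^{-n}$,
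$$|T_{0,r_n}\widetilde\mu(x)|\leq2^{-n-1},\qquad\sup_{r<r_n}|T_{r,r_n}\widetilde\mu(x)|\leq C\delta_n.$$

Now subdivide the new segments very finely, respecting the distinguished segments of Lemma \ref{patterns}, and replace the density on each piece by its mean. This defines $\mu_{n+1}$. Given the past, $X_{n+1}$ is distributed according to the normalized mass that replaced the cell of $X_n$. On unchanged segments we put $X_{n+1}=X_n$. The probability bounds of the previous subsection then follow from Lemma \ref{patterns}.

The total variation of $\mu_{n+1}-\widetilde\mu$ can be made as small as we wish. Apply the weak type estimate of Theorem \ref{classical}(2) on each of the finitely many segments of $\widetilde\mu$. We obtain, with probability at least $1-3\cdot2^{-n}$,
\begin{equation}\label{step}
\begin{gathered}
|T_{0,r_n}\mu_{n+1}(X_{n+1})|\leq2^{-n},\qquad
\sup_{r<r_n}|T_{r,r_n}\mu_{n+1}(X_{n+1})|\leq C\delta_n+2^{-n},\\
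\mu_{n+1}(B(X_{n+1},r))\leq Cr\quad\text{for }r\leq2r_n.
\end{gathered}
\end{equation}

\subsection{The limit}
The points $X_n$ converge to a point $X$, and $|X-X_n|\leq2d_n$. Let $\mu$ be the law of $X$. By the Borel--Cantelli lemma, almost surely $\mathcal E_n$ and (\ref{step}) hold for all large $n$. For such $n$, apply (\ref{stable}) at stage $n+1$ and use $T_{0,r_{n+1}}\mu_{n+1}(X_{n+1})=0$. This gives
$$|T_{r_{n+1},r_n}\mu(X)|\leq2\cdot2^{-n},\qquad
\sup_{r_{n+1}\leq r<r_n}|T_{r,r_n}\mu(X)|\leq C\delta_n+2\cdot2^{-n}.$$
The first bound is summable and the second tends to zero. Hence $\osc\mu(X)=0$.

For $r_{n+1}\leq r\leq r_n$ we have
$$\mu(B(X,r))\leq\mu_{n+1}(B(X_{n+1},2r))\leq Cr,$$
so $\overline D_\mu(X)<\infty$. On $\mathcal E_n$ we also have
$$\theta_nr_n\leq\mu(B(X,r_n))\leq4\theta_nr_n.$$
By (\ref{states}), the upper density of $\mu$ at $X$ is at least $1$ and the lower density is zero. A rectifiable part of $\mu$ would have positive lower density almost everywhere, so $\mu$ is purely unrectifiable. This completes the proof of Theorem \ref{example}.

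\end{document}
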